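\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\BV}{\mathit{BV}}
\newcommand{\FA}{\mathit{FA}}
\newcommand{\NA}{\mathit{NA}}
\newcommand{\pNA}{\mathit{pNA}}
\newcommand{\bvNA}{\mathit{bv}'\mathit{NA}}
\newcommand{\DIAG}{\mathit{DIAG}}
\newcommand{\qed}{\hfill$\square$}

\title{Values of non-atomic games without positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every additive and symmetric solution on a closed symmetric space of games of bounded variation is linear, continuous, and diagonal.
In particular, every value on a closed space is diagonal, a case of the diagonal problem that the results of Neyman and Tauman left undecided.
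It follows that additivity, symmetry, and efficiency alone characterize the Aumann--Shapley value on $\pNA$ and on $\bvNA$.
By a different argument, we characterize Aumann--Shapley prices by additivity, cost sharing, and aggregation invariance, with no positivity, monotonicity, or continuity axiom.
\end{abstract}

\section{Introduction}
The axioms by which \citet{Shapley1953} characterized the value of finite games are all equations.
For games with a continuum of players, \citet{AS1974} added an inequality: the value of a monotonic game must be nonnegative.
This \emph{positivity} axiom has a technical role.
Linearity, symmetry, and efficiency determine the value on a dense subspace of the classical spaces $\pNA$ and $\bvNA$, and positivity supplies the continuity needed to reach the remaining games.
It is natural to ask whether the extra axiom is needed.

The same issue lies behind the \emph{diagonal problem}.
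Aumann and Shapley asked whether a value must depend only on the coalitions that are nearly perfect samples of the population.
\citet{NT1976} showed that it need not.
The question then became on which spaces every value is diagonal \citep[Section~1]{Neyman1977}.
\citet{Tauman1977} showed that it is not enough for the space to be reproducing, that is, spanned by its monotonic games.
\citet{Neyman1977} showed that it is enough for the space to be both reproducing and closed.
These results do not decide whether closedness alone is enough.
On a closed space with few monotonic games, positivity may say nothing at all, so the usual route to continuity is unavailable.

We answer both questions, and we know of no earlier answer to either.
On every closed symmetric space, additivity and symmetry force a solution to be linear, continuous, and diagonal.
Thus Neyman's conclusion holds without the reproducing hypothesis, and also without positivity, efficiency, or linearity.
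As consequences, additivity, symmetry, and efficiency characterize the Aumann--Shapley value, and the description of semivalues by \citet{DNW1981} extends to all additive and symmetric solutions on $\pNA$.

We then consider cost allocation with finitely many goods, where the classical characterizations of Aumann--Shapley prices also rely on an inequality.
In this model, additivity and invariance do not imply continuity.
We show that they nevertheless force the price of each good to depend only on its marginal costs along the diagonal.
Together with cost sharing, this characterizes Aumann--Shapley prices on all continuously differentiable cost functions by three equations.

Sections 2 and 3 describe the model and the axioms.
Section 4 states the results on games, and Section 5 those on prices.
Section 6 reviews earlier work, including the origins of our techniques.
The proofs are collected in two appendices.

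\section{The model}
The set of players is $I=[0,1]$, and a \emph{coalition} is a Borel subset of $I$.
A \emph{game} is a real function $v$ on the coalitions with $v(\varnothing)=0$.
It is \emph{monotonic} if $S\subseteq T$ implies $v(S)\leq v(T)$.
Its variation norm is
\[
 \|v\|=\sup\sum_{i=1}^n|v(S_i)-v(S_{i-1})|,
\]
where the supremum is over all finite chains $\varnothing=S_0\subseteq\cdots\subseteq S_n=I$.
The games of finite norm form a Banach space $\BV$.
The bounded finitely additive games form a closed subspace $\FA$, on which the norm is the usual total variation.

Let $\NA^1$ be the set of non-atomic, countably additive probability measures on $I$.
A \emph{scalar measure game} is a game $f\circ\mu$, where $\mu\in\NA^1$ and $f:[0,1]\to\R$ has bounded variation and satisfies $f(0)=0$.
The space $\pNA$ is the closed linear span of the scalar measure games with $f$ a polynomial.
The space $\bvNA$ is the closed linear span of those with $f$ continuous at $0$ and $1$.

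Let $\mathcal G$ be the group of Borel automorphisms of $I$.
It acts on $\BV$ by linear isometries through
\[
 (\theta v)(S)=v(\theta^{-1}S).
\]
For $\mu\in\NA^1$, let $\mathcal G_\mu=\{\theta\in\mathcal G\mid\theta\mu=\mu\}$.
A linear subspace $Q\subseteq\BV$ is \emph{symmetric} if $\theta Q=Q$ for every $\theta\in\mathcal G$.
It is \emph{reproducing} if each of its games is a difference of two monotonic games in $Q$.
A \emph{solution} on $Q$ is an arbitrary map $\psi:Q\to\FA$.

A game $v\in\BV$ belongs to $\DIAG$ if there are $\zeta_1,\ldots,\zeta_k\in\NA^1$ and $\varepsilon>0$ such that
\begin{equation}\label{eq:diag}
 \max_{a,b}|\zeta_a(S)-\zeta_b(S)|<\varepsilon
 \quad\Longrightarrow\quad v(S)=0.
\end{equation}

\section{Axioms}
Let $\psi$ be a solution on a symmetric space $Q$.
We use three axioms, all of which go back to the theory of finite games.
\begin{description}
\item[Additivity.] For all $v,w\in Q$, $\psi(v+w)=\psi v+\psi w$.
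\end{description}
This implies $\psi(rv)=r\psi v$ for rational $r$. Nothing is assumed about irrational multiples.
\begin{description}
\item[Symmetry.] For all $v\in Q$ and $\theta\in\mathcal G$, $\psi(\theta v)=\theta(\psi v)$.
\end{description}
Thus renaming the players renames their payoffs in the same way.
\begin{description}
\item[Efficiency.] For all $v\in Q$, $(\psi v)(I)=v(I)$.
\end{description}

The next three properties will appear as conclusions.
\begin{description}
\item[Positivity.] If $v\in Q$ is monotonic, then $\psi v\geq0$.
\item[Continuity.] The map $\psi$ is continuous in the variation norm.
\item[Diagonality.] If $v\in Q\cap\DIAG$, then $\psi v=0$.
\end{description}

A \emph{value} is a linear solution satisfying Symmetry, Efficiency, and Positivity.
By Theorems A and B of \citet{AS1974}, each of $\bvNA$ and $\pNA$ carries exactly one value, the \emph{Aumann--Shapley value}.

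\section{Characterization of the Aumann--Shapley value}
Our main result applies to every closed symmetric space, including spaces of games with atoms.

\begin{description}
\item[Proposition 1.]
Let $Q$ be a closed symmetric subspace of $\BV$.
Every solution on $Q$ that satisfies Additivity and Symmetry is linear and satisfies Continuity and Diagonality.
In particular, every value on $Q$ is continuous and diagonal.
\end{description}

The reason for continuity is as follows.
A discontinuity produces arbitrarily small games in which two groups of equal size receive very different payoffs.
By Symmetry, this can be reproduced inside each of infinitely many disjoint subpopulations.
After averaging over suitable exchanges of players, the resulting games can be added without interfering with one another.
Their sum lies in $Q$ because $Q$ is closed, but no bounded payoff distribution can be assigned to it.

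\begin{description}
\item[Corollary 2.]
Let $\psi$ satisfy Additivity and Symmetry on a symmetric subspace $Q\subseteq\BV$.
The following are equivalent:
\begin{enumerate}
\item[(i)] $\psi$ satisfies Continuity;
\item[(ii)] $\psi$ extends to a solution on the closure of $Q$ that satisfies Additivity and Symmetry.
\end{enumerate}
\end{description}

\noindent
{\bf Remark 1.}
Closedness cannot be dropped from Proposition 1, in view of the non-diagonal values of \citet{NT1976} and \citet{Tauman1977}.
Proposition 1 shows that these values have no additive and symmetric extension to any closed space.
Also, a closed symmetric space need not be reproducing.
For example, $\{v\in\pNA\mid v(I)=0\}$ contains no nonzero monotonic game. \qed

\medskip
\noindent
{\bf Remark 2.}
The proof of continuity covers two further settings.
First, the variation norm on $Q$ may be replaced by any complete norm in which $\mathcal G$ acts isometrically.
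Second, consider symmetry only with respect to a population measure $\mu\in\NA^1$, as in \citet{Hart1980}.
On a closed $\mathcal G_\mu$-invariant subspace of $\BV$, every additive and efficient solution that commutes with $\mathcal G_\mu$ is linear and continuous. \qed

\medskip
We can now remove Positivity and linearity from the uniqueness theorems of Aumann and Shapley.

\begin{description}
\item[Proposition 3.]
Let $\psi$ be a solution on $\pNA$ or on $\bvNA$.
The following are equivalent:
\begin{enumerate}
\item[(i)] $\psi$ is the Aumann--Shapley value;
\item[(ii)] $\psi$ satisfies Additivity, Symmetry, and Efficiency.
\end{enumerate}
More generally, if a symmetric space is the closed linear span of a family of scalar measure games, then at most one solution on it satisfies (ii).
\end{description}

On $\pNA$ and $\bvNA$, Positivity is therefore a consequence of the other axioms.

Next we drop Efficiency.
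\citet[Theorem~2]{DNW1981} show that, for every nonnegative $g\in L^\infty[0,1]$ with integral one, there is a continuous, linear, symmetric solution $\psi_g$ on $\pNA$ such that
\begin{equation}\label{eq:psig}
 \psi_g(f\circ\mu)=\left(\int_0^1f'(t)g(t)\,dt\right)\mu
\end{equation}
for all $\mu\in\NA^1$ and all polynomials $f$ with $f(0)=0$.
Taking linear combinations gives such a solution for every $g\in L^\infty[0,1]$.
It is determined by \eqref{eq:psig}, linearity, and continuity.

\begin{description}
\item[Proposition 4.]
Let $\psi$ be a solution on $\pNA$.
The following are equivalent:
\begin{enumerate}
\item[(i)] $\psi=\psi_g$ for some $g\in L^\infty[0,1]$;
\item[(ii)] $\psi$ satisfies Additivity and Symmetry.
\end{enumerate}
The function $g$ is unique up to null sets.
\end{description}

\section{Characterization of Aumann--Shapley prices}
A \emph{cost problem} with $m\geq1$ goods is a pair $(F,\alpha)$, where $\alpha\in\R_{++}^m$ and $F$ is a nondecreasing $C^1$ function on the box $[0,\alpha]$ with $F(0)=0$.
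Here $C^1$ means that the first derivatives are continuous up to the boundary.
A \emph{price mechanism} $P$ assigns a vector $P(F,\alpha)\in\R^m$ to each cost problem with $m$ goods, for every $m$.
The \emph{Aumann--Shapley prices} are
\[
 P_i^{AS}(F,\alpha)=\int_0^1\partial_iF(t\alpha)\,dt.
\]
We consider the following axioms.

\begin{description}
\item[Price Additivity.] For all cost problems $(F,\alpha)$ and $(G,\alpha)$,
\[ P(F+G,\alpha)=P(F,\alpha)+P(G,\alpha). \]
\item[Cost Sharing.] For every cost problem, $\alpha\cdot P(F,\alpha)=F(\alpha)$.
\item[Aggregation Invariance.] Let $A$ be a nonnegative $k\times m$ matrix with no zero row or column, let $\alpha\in\R_{++}^m$, and let $(G,A\alpha)$ be a cost problem. Then
\[ P(G\circ A,\alpha)=A^{\top}P(G,A\alpha). \]
\end{description}
The last axiom concerns goods that are fixed blends of $k$ ingredients.
It says that the price of a blend is the total price of its ingredients; see \citet{Young1994}.

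\begin{description}
\item[Proposition 5.]
For a price mechanism $P$, the following are equivalent:
\begin{enumerate}
\item[(i)] there is a linear functional $L$ on $C[0,1]$, not necessarily continuous, such that for every cost problem and every good $i$,
\[ P_i(F,\alpha)=L\bigl(t\mapsto\partial_iF(t\alpha)\bigr); \]
\item[(ii)] $P$ satisfies Price Additivity and Aggregation Invariance.
\end{enumerate}
\end{description}

Since $L$ may be discontinuous, the continuity assertion of Proposition 1 has no counterpart here, and we cannot argue by approximating $F$ with polynomials.
We show instead that a function vanishing to first order on the diagonal has price zero, by finitely many exact applications of the axioms.
Cost Sharing for a single good then identifies $L$.

\begin{description}
\item[Corollary 6.]
A price mechanism satisfies Price Additivity, Cost Sharing, and Aggregation Invariance if and only if it is $P^{AS}$.
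\end{description}

\noindent
{\bf Remark 3.}
The classical characterizations with positivity need Aggregation Invariance only for diagonal matrices and for matrices with one row.
Without positivity, this weaker form is insufficient.
Let $W\subseteq C^1([0,1]^2)$ be the linear span of the functions $x\mapsto G(b\cdot x)$, with $b\in\R_{++}^2$ and $G$ of class $C^1$.
Each member of $W$ is annihilated, in the sense of distributions, by some nonzero homogeneous constant-coefficient operator $R(\partial_1,\partial_2)$ of positive degree.
For $F_0(x)=e^{x_1x_2}-1$, however,
\[
 R(\partial_1,\partial_2)F_0=\bigl(R(x_2,x_1)+\text{terms of lower degree}\bigr)e^{x_1x_2}\neq0.
\]
Hence there is a linear functional $\Lambda$ on $C^1([0,1]^2)$ that vanishes on $W$ and satisfies $\Lambda(F_0)=1$.
In every two-good problem, add
\[
 \Lambda\bigl(F\circ\operatorname{diag}(\alpha)\bigr)\,(1/\alpha_1,-1/\alpha_2)
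\]
to $P^{AS}(F,\alpha)$, and leave the prices in all other problems unchanged.
The new mechanism differs from $P^{AS}$, yet satisfies Price Additivity, Cost Sharing, and the weaker form of Aggregation Invariance. \qed

\medskip
The same method shows that the three axioms are incompatible on the larger class of Lipschitz costs.

\begin{description}
\item[Proposition 7.]
If ``$C^1$'' is replaced by ``Lipschitz'' in the definition of a cost problem, then no price mechanism satisfies Price Additivity, Cost Sharing, and Aggregation Invariance.
\end{description}

\section{Related Literature}
Our results belong to the axiomatic theory of values and prices, and the proofs draw on the theory of automatic continuity.

\citet{Neyman2002} surveys values of games with infinitely many players.
The closest paper to ours is \citet{Neyman1977}, which proves that continuous values are diagonal.
His result for closed reproducing spaces follows because positive linear operators on such spaces are continuous \citep{AS1974}.
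The new part of Proposition 1 is the derivation of continuity from Additivity and Symmetry.
The passage from continuity to diagonality is Neyman's.
We include a proof of it only because we need it without Positivity and Efficiency.
Likewise, the observation that Symmetry and Efficiency determine the value of a scalar measure game is due to \citet{AS1974}.
\citet{DNW1981} describe the positive, linear, symmetric solutions on $\pNA$ that fix the additive games.
Proposition 4 removes every one of these hypotheses except Symmetry and the additive part of linearity.

Aumann--Shapley prices were axiomatized by \citet{BH1982} and \citet{MT1982}, and \citet{ST1982} studied mechanisms that need not share the cost exactly.
All three papers impose a positivity condition.
\citet{Young1985} dispenses with additivity but imposes monotonicity in marginal costs.
The same formula is used in machine learning under the name of integrated gradients.
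Its characterizations by \citet{LR2023} assume positivity, monotonicity, continuity, or a path-integral form.
Corollary 6 uses none of these assumptions.
It does use a stronger aggregation axiom than the characterizations based on positivity, and Remark 3 shows that some strengthening is unavoidable.
For two classes of nondifferentiable costs, \citet{Haimanko2001} obtains existence and uniqueness under a different list of axioms.

In the proof of Proposition 1, the separating space of an operator is a standard tool \citep{Sinclair1976}, and summing over orthogonal idempotents is a gliding-hump argument in the manner of \citet{BC1960}.
Our contribution is to build suitable idempotents from exchanges of players.
In the proof of Proposition 5, we show that an invariant functional vanishes by writing every element as a finite sum of differences.
This strategy is familiar from work on translation-invariant linear forms, such as \citet{MS1972} and \citet{Willis1988}.
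Reducing a $C^r$ norm by cutting into pieces and rescaling also appears in the work of \citet{Mather1974} on diffeomorphism groups.

\section{Appendix A: Proofs of Results in Section 4}
We use the isomorphism theorem for measures: between any two standard Borel spaces with non-atomic probability measures, there is a measure-preserving Borel isomorphism \citep[Theorem~17.41]{Kechris1995}.
Let $\mu\in\NA^1$ and $0<\mu(S)=\mu(T)<1$.
Applying the theorem to $S,T$ and to their complements gives $\sigma\in\mathcal G_\mu$ with $\sigma S=T$.
If $S$ and $T$ are disjoint, it also gives an involution in $\mathcal G_\mu$ that exchanges $S$ and $T$ and fixes every other player.

\begin{description}
\item[Lemma A.]
Let $\mu\in\NA^1$, $\nu\in\FA$, and $0<\delta\leq1/3$.
Suppose that $\nu(S)=\nu(T)$ for all disjoint $S,T$ with $0<\mu(S)=\mu(T)\leq\delta$.
Then $\nu\in\R\mu$.
In particular, every $\mathcal G_\mu$-invariant element of $\FA$ belongs to $\R\mu$.
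\end{description}

\noindent
{\it Proof.}
Given two coalitions of the same measure in $(0,\delta]$, there is a third coalition of that measure disjoint from both.
Hence there is a function $h$ on $(0,\delta]$ such that $\nu(S)=h(\mu(S))$ whenever $0<\mu(S)\leq\delta$.
It satisfies $h(s+t)=h(s)+h(t)$ for $s+t\leq\delta$.
After subtracting a multiple of $\mu$ from $\nu$, we may assume $h(\delta)=0$.
Then $h$ vanishes at the rational multiples of $\delta$, and $|h(s)|\leq\|\nu\|/n$ for $s\leq\delta/n$.
These two facts and additivity give $h=0$.

Every coalition of positive measure is a finite disjoint union of coalitions with measures in $(0,\delta]$, so $\nu$ vanishes on it.
If $\mu(S)=0$, then $\nu(S)=\nu(I)-\nu(I\setminus S)=0$. \qed

\medskip
For an additive map $\psi$ from a normed space $Q$ to $\FA$, define its \emph{separating space}
\[
 \Sigma(\psi)=\{\nu\in\FA\mid\text{there are }v_n\to0\text{ in }Q\text{ with }\psi v_n\to\nu\}.
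\]
It is an additive subgroup of $\FA$.

\begin{description}
\item[Lemma B.]
Let $\mu\in\NA^1$, and let $Q$ be a Banach space on which $\mathcal G_\mu$ acts by linear isometries.
If $\psi:Q\to\FA$ is additive and commutes with $\mathcal G_\mu$, then $\Sigma(\psi)\subseteq\R\mu$.
\end{description}

\noindent
{\it Proof.}
The group $\Sigma(\psi)$ is invariant under $\mathcal G_\mu$.
Suppose that it contains some $\nu\notin\R\mu$.
Choose pairwise disjoint coalitions $I_1,I_2,\ldots$ of positive $\mu$-measure.

Fix $n$.
By Lemma A, there are disjoint $S,T$ with
\[
 0<\mu(S)=\mu(T)\leq\mu(I_n)/3
 \quad\text{and}\quad
 \nu(S)\neq\nu(T).
\]
Let $\tau\in\mathcal G_\mu$ be an involution that exchanges $S$ and $T$ and fixes the other players.
Then $\nu-\tau\nu$ is nonzero and vanishes on every coalition disjoint from $S\cup T$.
Choose $\sigma\in\mathcal G_\mu$ with $\sigma(S\cup T)\subseteq I_n$, and put
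\[
 \tau_n=\sigma\tau\sigma^{-1},
 \qquad
 \nu_n=\sigma(\nu-\tau\nu)\in\Sigma(\psi)\setminus\{0\}.
\]
The involution $\tau_n$ fixes every player outside $I_n$, and $\nu_n(U)=\nu_n(U\cap I_n)$ for every coalition $U$.
Therefore the involutions $\tau_1,\tau_2,\ldots$ commute, and
\begin{equation}\label{eq:signs}
 \tau_n\nu_n=-\nu_n,
 \qquad
 \tau_j\nu_n=\nu_n\quad(j\neq n).
\end{equation}

Define operators on both $Q$ and $\FA$ by
\[
 E_n=\frac{1-\tau_n}{2}\prod_{j<n}\frac{1+\tau_j}{2}.
\]
They have norm at most one, and $E_n^2=E_n$.
For $j<n$, the product $E_nE_j=E_jE_n$ contains the factor $(1+\tau_j)(1-\tau_j)$ and is therefore zero.
Each $E_n$ is a finite rational combination of elements of $\mathcal G_\mu$, so $\psi E_n=E_n\psi$.
Finally, \eqref{eq:signs} gives $E_n\nu_n=\nu_n$.

All integer multiples of $\nu_n$ belong to $\Sigma(\psi)$.
We can thus choose $v_n\in Q$ with
\[
 \|v_n\|\leq2^{-n}
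 \quad\text{and}\quad
 \|E_n\psi v_n\|\geq n.
\]
Since $Q$ is complete, $v=\sum_{j\geq1}E_jv_j$ belongs to $Q$.
Since $E_n$ is continuous, $E_nv=E_nv_n$.
Hence, for every $n$,
\[
 n\leq\|E_n\psi v_n\|=\|\psi(E_nv_n)\|=\|\psi(E_nv)\|=\|E_n\psi v\|\leq\|\psi v\|.
\]
This contradicts $\psi v\in\FA$. \qed

\begin{description}
\item[Lemma C.]
Every continuous linear solution satisfying Symmetry on a symmetric subspace $Q\subseteq\BV$ satisfies Diagonality.
\end{description}

\noindent
{\it Proof.}
Let $v\in Q$ satisfy \eqref{eq:diag}.
Put $\mu=(\zeta_1+\cdots+\zeta_k)/k$ and $g_a=d\zeta_a/d\mu-1$.
Then $|g_a|\leq k$ and $\int g_a\,d\mu=0$.
Inner products below are in $L^2(\mu)$.
By \eqref{eq:diag}, $v(S)\neq0$ implies $|\langle1_S,g_a\rangle|\geq\varepsilon/2$ for some $a$.

By the isomorphism theorem, $\mathcal G_\mu$ contains a copy of the two-sided Bernoulli shift, which is mixing.
Taking sufficiently sparse powers of it, we obtain $\theta_1,\theta_2,\ldots\in\mathcal G_\mu$ such that the functions $g_{a,i}=g_a\circ\theta_i^{-1}$ satisfy
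\[
 |\langle g_{a,i},g_{a,j}\rangle|\leq2^{-j}
 \qquad(i<j,\ 1\leq a\leq k).
\]
For each $a$, the Gram matrix of $(g_{a,i})_i$ has absolute row sums at most $k^2+1$, and hence operator norm at most $k^2+1$.
Thus $\sum_i\langle1_S,g_{a,i}\rangle^2\leq k^2+1$ for every $S$.
It follows that, for each $S$, at most $N=16k(k^2+1)/\varepsilon^2$ indices $i$ satisfy
\begin{equation}\label{eq:active}
 \max_a|\langle1_S,g_{a,i}\rangle|\geq\varepsilon/4.
\end{equation}

Divide $[0,1]$ into $r$ intervals of length at most $\varepsilon/(4k)$.
Given a finite chain of coalitions, group its members according to the interval containing their $\mu$-measure, and select one member from each nonempty group.
For $S,S'$ in the same group,
\[
 |\langle1_S-1_{S'},g_{a,i}\rangle|\leq k\,|\mu(S)-\mu(S')|\leq\varepsilon/4.
\]
If $\theta_iv$ is nonzero somewhere on the chain, then \eqref{eq:active} therefore holds for one of the selected coalitions.
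This happens for at most $rN$ indices $i$.
Consequently, for every $n$ and all signs $s_i\in\{-1,1\}$,
\begin{equation}\label{eq:upper}
 \Bigl\|\sum_{i=1}^ns_i\theta_i\psi v\Bigr\|
 \leq\|\psi\|\,\Bigl\|\sum_{i=1}^ns_i\theta_iv\Bigr\|
 \leq rN\|\psi\|\,\|v\|.
\end{equation}

Now let the signs be independent and uniform, and write $\nu_i=\theta_i\psi v$.
By Khinchin's inequality and the Cauchy--Schwarz inequality, there is an absolute constant $c>0$ such that every finite partition $\Pi$ of $I$ into coalitions satisfies
\[
 \mathbb E\Bigl\|\sum_{i=1}^ns_i\nu_i\Bigr\|
 \geq c\sum_{U\in\Pi}\Bigl(\sum_{i=1}^n\nu_i(U)^2\Bigr)^{1/2}
 \geq\frac{c}{\sqrt n}\sum_{i=1}^n\sum_{U\in\Pi}|\nu_i(U)|.
\]
By passing to common refinements, we see that the supremum of the right-hand side over $\Pi$ is $c\sqrt n\,\|\psi v\|$.
The bound in \eqref{eq:upper} does not depend on $n$, so $\psi v=0$. \qed

\medskip
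\noindent
{\it Proof of Proposition 1 and Remark 2.}
Apply Lemma B to two distinct measures $\mu,\mu'\in\NA^1$.
It gives $\Sigma(\psi)\subseteq\R\mu\cap\R\mu'=\{0\}$.
If $v_n\to v$ and $\psi v_n\to\nu$, then $\nu-\psi v\in\Sigma(\psi)$ by Additivity.
Hence the graph of $\psi$ is closed.
A closed rational subspace of a normed space is a real subspace, so $\psi$ is linear.
The closed graph theorem gives Continuity, and Lemma C gives Diagonality.

The argument for linearity and continuity used only that $Q$ is complete and that $\mathcal G$ acts isometrically.
This proves the first claim of Remark 2.
For the second, Lemma B gives $\Sigma(\psi)\subseteq\R\mu$, while Efficiency gives $\nu(I)=0$ for every $\nu\in\Sigma(\psi)$.
So again $\Sigma(\psi)=\{0\}$, and we conclude as before. \qed

\medskip
\noindent
{\it Proof of Corollary 2.}
A continuous additive map is linear and bounded, and so extends continuously to the closure of $Q$.
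The closure is symmetric, and the extension inherits Additivity and Symmetry.
The converse follows from Proposition 1. \qed

\medskip
\noindent
{\it Proof of Proposition 3.}
The Aumann--Shapley value satisfies (ii), so it suffices to prove the last assertion.
Let $\psi$ satisfy (ii), and let $f\circ\mu$ be a scalar measure game in its domain.
This game is $\mathcal G_\mu$-invariant.
By Symmetry and Lemma A, $\psi(f\circ\mu)\in\R\mu$, and Efficiency gives $\psi(f\circ\mu)=f(1)\mu$.
By Proposition 1, $\psi$ is linear and continuous.
It is therefore determined on the closed span of these games. \qed

\medskip
\noindent
{\it Proof of Proposition 4.}
Clearly (i) implies (ii).
Assume (ii), and let $f$ be a polynomial with $f(0)=0$.
As above, $\psi(f\circ\mu)=c_\mu(f)\mu$ for some real number $c_\mu(f)$.
The group $\mathcal G$ acts transitively on $\NA^1$, and $\theta(f\circ\mu)=f\circ(\theta\mu)$.
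Hence $c(f)=c_\mu(f)$ does not depend on $\mu$.
By Proposition 1, $c$ is linear and
\[
 |c(f)|\leq\|\psi\|\,\|f\circ\mu\|\leq\|\psi\|\int_0^1|f'(t)|\,dt.
\]
Polynomials are dense in $L^1[0,1]$.
Thus there is a unique $g\in L^\infty[0,1]$ with $c(f)=\int_0^1f'g$ for all such $f$.
The continuous linear maps $\psi$ and $\psi_g$ agree on a dense subspace of $\pNA$, and so they are equal. \qed

\section{Appendix B: Proofs of Results in Section 5}
Let $P$ satisfy Price Additivity and Aggregation Invariance.
Any $C^1$ function $F$ on $[0,\alpha]$ with $F(0)=0$ becomes nondecreasing after adding a large multiple of $\sum_ix_i$.
It is therefore a difference $F_1-F_2$ of cost functions, and we set $P(F,\alpha)=P(F_1,\alpha)-P(F_2,\alpha)$.
This extension is well defined and satisfies both axioms.

Write $\one=(1,\ldots,1)$ and $p(F)=P(F,\one)$, and let $u_1,\ldots,u_m$ be the standard basis of $\R^m$.
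The map $p$ is linear over the rationals.
For every row-stochastic matrix $A$ with no zero column,
\begin{equation}\label{eq:inv}
 p(G\circ A)=A^\top p(G).
\end{equation}
Call $F\in C^1([0,1]^m)$ \emph{flat} if $F(t\one)=0$ and $\nabla F(t\one)=0$ for all $t\in[0,1]$.

\begin{description}
\item[Lemma D.]
If $m\geq4$ and $F\in C^1([0,1]^m)$ is flat, then $p(F)=0$.
\end{description}

\noindent
{\it Proof.}
Put $d=m-1\geq3$ and $e_j=u_j-\one/m$ for $1\leq j\leq d$.
We use the coordinates $(t,y)\in\R\times\R^d$ defined by
\[
 x=t\one+\sum_{j=1}^dy_je_j,
 \qquad\text{that is,}\qquad
 t=\frac1m\sum_{i=1}^mx_i,\quad y_j=x_j-x_m.
\]
On $\R^d$ we use the maximum norm $|\cdot|$ and the corresponding operator norm.
The cube $[0,1]^m$ is contained in $\{0\leq t\leq1,\ |y|\leq1\}$, and its diagonal is given by $y=0$.

Let $Z$ be the space of $C^1$ maps $X:[0,1]\times\R^d\to\R^d$ that vanish for $|y|\geq2$ and vanish together with their first derivatives at $y=0$.
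Give it the norm
\[
 \|X\|_Z=\max\bigl\{\sup|\partial_tX|,\ \sup\|D_yX\|\bigr\}.
\]
Since $|X(t,y)|\leq|y|\,\|X\|_Z$, the space $Z$ is complete.
Put $q_j(G)=e_j\cdot p(G)$, and define
\[
 \ell(X)=\sum_{j=1}^dq_j(X_j),
\]
where each component $X_j$ is restricted to the cube.
The map $\ell$ is linear over the rationals.
We shall construct a linear operator $T$ on $Z$ with $\ell\circ T=\ell$ and $\|T\|<1$.

\medskip
\noindent
\emph{Step 1: changes of coordinates that preserve $\ell$.}
For a $d\times d$ matrix $B$, let $A_B$ be the $m\times m$ matrix of the map $(t,y)\mapsto(t,By)$ in the original coordinates $x$.
Then $A_B\one=\one$ and $A_Be_j=\sum_iB_{ij}e_i$.
All entries of $A_0$ equal $1/m$.
Hence there is $\delta\in(0,1]$ such that $A_B$ is row-stochastic with positive entries whenever $\|B\|\leq\delta$.
For such $B$, \eqref{eq:inv} gives
\[
 q_j(G\circ A_B)=\sum_iB_{ij}q_i(G).
\]
Suppose in addition that $B$ is invertible and has rational entries.
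Define
\[
 (B_*X)(t,y)=BX(t,B^{-1}y).
\]
Since $\|B\|\leq1$, we have $B_*X\in Z$ and
\begin{equation}\label{eq:distortion}
 \|B_*X\|_Z\leq\|B\|\,\|B^{-1}\|\,\|X\|_Z.
\end{equation}
Put $G_j(t,y)=X_j(t,B^{-1}y)$, so that $G_j\circ A_B=X_j$.
Because the entries of $B$ are rational,
\begin{equation}\label{eq:ell}
 \ell(B_*X)=\sum_{i,j}B_{ij}q_i(G_j)=\sum_jq_j(G_j\circ A_B)=\ell(X).
\end{equation}

\medskip
\noindent
\emph{Step 2: cutting into cones.}
For $1\leq j\leq d$, let
\[
 C_j=\{y\in\R^d: |y_i|\leq2|y_j|\text{ for all }i\}.
\]
The interiors of these closed cones cover $\R^d\setminus\{0\}$.
Choose a smooth partition of unity $\chi_1,\ldots,\chi_d$ on $\R^d\setminus\{0\}$, positively homogeneous of degree zero, with $\chi_j=0$ outside $C_j$.
The derivative of $\chi_j$ is $O(1/|y|)$.
For $X\in Z$, we have $X(t,y)=o(|y|)$ and $DX(t,y)=o(1)$ as $y\to0$, uniformly in $t$.
Hence $\chi_jX$, extended by zero at $y=0$, belongs to $Z$.
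The product rule and the bound $|X(t,y)|\leq|y|\,\|X\|_Z$ give a constant $K$, depending only on the partition of unity, such that
\begin{equation}\label{eq:cut}
 \|\chi_jX\|_Z\leq K\|X\|_Z.
\end{equation}

\medskip
\noindent
\emph{Step 3: disjoint copies of each cone.}
Fix a positive integer $n$.
For each $j$ and each $k=(k_i)_{i\neq j}\in\{1,\ldots,n\}^{d-1}$, define $B_{j,k}$ by
\[
 (B_{j,k}y)_j=y_j,
 \qquad
 (B_{j,k}y)_i=\frac{y_i+5k_iy_j}{n}\quad(i\neq j).
\]
Then $\|B_{j,k}\|\leq6$ and $\|B_{j,k}^{-1}\|\leq6n$.
If $z$ is a nonzero point of $B_{j,k}C_j$, then $z_j\neq0$ and
\[
 5k_i-2\leq nz_i/z_j\leq5k_i+2\qquad(i\neq j).
\]
For fixed $j$, the $n^{d-1}$ closed cones $B_{j,k}C_j$ therefore meet pairwise only at the origin.

Choose a rational $\rho$ with $0<6\rho\leq\delta$, and define
\[
 TX=\frac1{n^{d-1}}\sum_{j=1}^d\sum_k(\rho B_{j,k})_*(\chi_jX).
\]
By \eqref{eq:ell} and rational linearity,
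\[
 \ell(TX)=\sum_{j=1}^d\ell(\chi_jX)=\ell(X).
\]
The field $(\rho B_{j,k})_*(\chi_jX)$ is supported in $[0,1]\times B_{j,k}C_j$, and its derivatives vanish at $y=0$.
Thus, for fixed $j$, at most one term of the sum over $k$ has a nonzero derivative at any given point.
By \eqref{eq:distortion} and \eqref{eq:cut},
\[
 \|TX\|_Z\leq\frac{d\cdot36n\cdot K}{n^{d-1}}\,\|X\|_Z.
\]
Since $d\geq3$, we can fix $n$ so large that $\|T\|<1$.

\medskip
\noindent
\emph{Step 4: conclusion.}
The operator $1-T$ is invertible on the Banach space $Z$.
Every $X\in Z$ can therefore be written as $X=Y-TY$ with $Y\in Z$, and
\[
 \ell(X)=\ell(Y)-\ell(TY)=0.
\]
No continuity of $\ell$ is used here.

Now let $F$ be flat.
By Whitney's extension theorem, $F$ is the restriction of a $C^1$ function on $\R^m$.
Multiply this extension by a smooth function of $y$ that equals one for $|y|\leq1$ and zero for $|y|\geq2$.
The field whose $j$th component is this product and whose other components are zero belongs to $Z$.
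Hence $e_j\cdot p(F)=0$ for $1\leq j\leq d$.
Also $F\circ A_0=0$, so \eqref{eq:inv} gives $\one\cdot p(F)=0$.
Since $\one,e_1,\ldots,e_d$ form a basis of $\R^m$, we obtain $p(F)=0$. \qed

\medskip
\noindent
{\it Proof of Proposition 5.}
The chain rule shows that (i) implies (ii).
Assume (ii), and first fix $m\geq4$.
For $a\in C[0,1]$, let $G_a(s)=\int_0^sa(t)\,dt$.
Put $c=\one/m$ and
\[
 L_m(a)=\one\cdot p\bigl(x\mapsto G_a(c\cdot x)\bigr).
\]
The map $L_m$ is additive.
If $b$ is a strictly positive probability vector, then \eqref{eq:inv} with $A=\one b^\top$ yields
\begin{equation}\label{eq:ridge}
 p\bigl(x\mapsto G_a(b\cdot x)\bigr)=L_m(a)\,b.
\end{equation}

Let $F\in C^1([0,1]^m)$ satisfy $F(0)=0$.
Put $a_i(t)=\partial_iF(t\one)$ and $b^i=(u_i+c)/2$, and define
\[
 H(x)=\sum_{i=1}^m\bigl(2G_{a_i}(b^i\cdot x)-G_{a_i}(c\cdot x)\bigr).
\]
Since $2b^i-c=u_i$, we have $\nabla H(t\one)=\nabla F(t\one)$.
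Also $H(0)=0$, so $F-H$ is flat.
Lemma D and \eqref{eq:ridge} give
\begin{equation}\label{eq:formula}
 p(F)=p(H)=\sum_{i=1}^mL_m(a_i)\,u_i.
\end{equation}
Apply \eqref{eq:formula} to $x\mapsto G_a(b\cdot x)$ and compare its first coordinate with that of \eqref{eq:ridge}.
We obtain $L_m(b_1a)=b_1L_m(a)$ for every $b_1\in(0,1)$.
Together with additivity, this shows that $L_m$ is linear over the reals.

Next let $m\geq1$ be arbitrary, keep the notation $F$ and $a_i$, and take $M\geq\max\{m,4\}$.
Divide $M$ coordinates into $m$ nonempty groups, and let $A$ be the $m\times M$ matrix that averages within each group.
By \eqref{eq:inv}, by \eqref{eq:formula} in dimension $M$, and by the linearity of $L_M$,
\[
 A^\top p(F)=p(F\circ A)=A^\top\bigl(L_M(a_1),\ldots,L_M(a_m)\bigr).
\]
Since $A^\top$ is injective, $p_i(F)=L_M(a_i)$ for every $i$.
The case $m=1$ shows that $L_M(a)=p(G_a)$, so $L=L_M$ does not depend on $M$.

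Finally, for any cost problem $(F,\alpha)$, Aggregation Invariance with $A=\operatorname{diag}(\alpha)$ gives
\[
 \alpha_iP_i(F,\alpha)=p_i(F\circ A)=L\bigl(t\mapsto\alpha_i\partial_iF(t\alpha)\bigr).
\]
Dividing by $\alpha_i$ proves (i). \qed

\medskip
\noindent
{\it Proof of Corollary 6.}
The mechanism $P^{AS}$ satisfies the three axioms by Proposition 5 and the fundamental theorem of calculus.
Conversely, let $P$ satisfy them, and let $L$ be given by Proposition 5.
For nonnegative $a\in C[0,1]$, Cost Sharing in the one-good problem $(G_a,1)$ gives $L(a)=\int_0^1a(t)\,dt$.
By linearity, this holds for every $a\in C[0,1]$. \qed

\medskip
\noindent
{\it Proof of Proposition 7.}
Suppose that such a mechanism exists.
As at the start of this appendix, extend it to all Lipschitz functions vanishing at the origin.
Take $m=4$.
In the proof of Lemma D, replace $Z$ by the space of Lipschitz maps that vanish at $y=0$ and for $|y|\geq2$, with essential suprema in the norm.
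This space is complete, and Step 1 is unchanged.
The bound $|X(t,y)|\leq|y|\,\|X\|_Z$ shows that $\chi_jX$ is Lipschitz and satisfies \eqref{eq:cut}.
In Step 3, the supports for fixed $j$ overlap only in a null set, so the estimate of $\|T\|$ is unchanged.
Hence $\ell=0$ on this space as well.

The function $F(x)=x_1-x_4=y_1$ vanishes at $y=0$.
Cutting it off as in Step 4 gives $q_1(F)=0$.
But the mechanism agrees with $P^{AS}$ on $C^1$ functions by Corollary 6, so
\[
 q_1(F)=e_1\cdot(u_1-u_4)=1.
\]
This is a contradiction. \qed

\end{document}
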